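# Uniqueness and oscillatory instability of deep chlorophyll maxima in a phytoplankton–nutrient model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinking phytoplankton that depends on both light and nutrient can form a thin layer inside the water column, a deep chlorophyll maximum (DCM). We study this pattern in a nonlocal model with small mixing parameter $\varepsilon$, as the leading eigenvalue $\lambda_0$ of the plankton-free state increases through zero. Zagaris and Doelman treated the range $\lambda_0=O(\varepsilon\log^2\varepsilon)$ by formal asymptotics. They predicted a Hopf bifurcation, whose direction they left open, and a second, larger DCM. We give a rigorous analysis of the full equations on an interval $0<\lambda_0\le\bar\lambda$ that is independent of $\varepsilon$. On this interval there is exactly one positive steady state, so the second DCM does not exist. The steady state is stable up to a Hopf point at $\lambda_0=O(\varepsilon)$ and unstable on all of the remaining interval. The direction of the bifurcation is given by an explicit function of the relative depth of the DCM. It is supercritical for shallow and for deep layers, but subcritical for layers near one quarter of the column depth.

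## 1. Introduction

In poorly mixed water, phytoplankton receives light from above and nutrient from below, and it often accumulates in a thin layer in between. Such a layer is called a *deep chlorophyll maximum* (DCM). When light is the only limiting resource, a population that persists settles on a unique steady profile [6, 11]. The comparison arguments behind that result are lost once a nutrient equation is added. Steady states are known to exist in coupled models [5, 13], but the simulations of Huisman et al. [10] show that under weak mixing a DCM can oscillate and even become chaotic.

We consider the model of [10] in the scaling of [17, 18]:
$$
w_\tau=\mathcal Lw+(p-\ell)w,\qquad \eta_\tau=\varepsilon\,(\eta_{xx}+\ell^{-1}pw),\qquad \mathcal L=\varepsilon\partial_{xx}-2\sqrt{\varepsilon v}\,\partial_x . \tag{1.1}
$$
Here $x\in[0,1]$ is depth, $w$ is the plankton density and $1-\eta$ is the nutrient concentration relative to its value $N_B$ at the bottom. The parameters $\varepsilon\ll1$, $v$ and $\ell$ measure mixing, sinking and loss. The boundary conditions are
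$$
w_x=2\sqrt{v/\varepsilon}\,w\ \text{ at }x=0,1,\qquad \eta_x(0)=\eta(1)=0. \tag{1.2}
$$
The growth rate includes shading by the plankton above depth $x$:
$$
p=p(x,\eta,S)=\frac{1-\eta}{\nu^{-1}-\eta}\cdot\frac1{1+j_He^{\kappa x+rS}},\qquad S(x)=\int_0^xw .
$$
We fix $v,\ell,j_H,\kappa>0$ and vary $\nu\in(0,1)$, allowing $r=r(\nu)$ to be any smooth positive function. This includes variation of $N_B$, the bifurcation parameter of [17]. A steady state is called *positive* if $w\ge0$, $w\not\equiv0$ and $\eta\le1$. Its *biomass* is $B=\int_0^1w$.

Let $f(x)=p(x,0,0)=\nu/(1+j_He^{\kappa x})$. The stability of the trivial state is decided by the principal eigenvalue $\lambda_0$ of $\mathcal L+f-\ell$. It was shown in [18] that
$$
\lambda_0=f(0)-\ell-v+O(\varepsilon^{1/3})\qquad\text{if }v<f(0)-f(1).
$$
Put $\nu_*=(1+j_H)(\ell+v)$, and write $f_*$ for $f$ at $\nu=\nu_*$. As in [17], we work in the DCM regime
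$$
\nu_*<1,\qquad f_*(1)<\ell .
$$
The equation $f_*(x_*)=\ell$ then defines the depth $x_*\in(0,1)$ at which the DCM appears. Every $x_*\in(0,1)$ occurs for suitable parameters. Since $\partial_\nu\lambda_0$ is a weighted average of $f/\nu$, we may use $\lambda_0$ as the parameter, and $\nu-\nu_*=O(|\lambda_0|+\varepsilon^{1/3})$. We write
$$
\Lambda=\lambda_0/\varepsilon,\qquad b=(1-\nu_*)(\ell+v).
$$

A one-dimensional center manifold describes the dynamics only for $\Lambda\ll1$. Zagaris and Doelman [17] went beyond it with a formal expansion in eigenfunctions, for $\Lambda$ up to $O(\log^2\varepsilon)$. They obtained a linear law for the biomass, an eigenvalue equation predicting a Hopf bifurcation at $\Lambda=O(1)$, and a second steady DCM with biomass of order $\varepsilon^{1/2}$. They left open the rigorous justification, the direction of the bifurcation and the fate of the second pattern. Their method was developed further for a class of model systems in [14], and in [4], which also treats benthic layers. These works are again asymptotic and concern a vanishing neighborhood of onset. We know of no earlier proof of uniqueness or of oscillatory instability for (1.1) outside the center manifold regime.

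### 1.1. The DCM branch and its Hopf bifurcation

Our first result accounts for all positive steady states on a parameter interval that does not shrink with $\varepsilon$.

**Theorem 1.1.** *There are $\bar\lambda,\varepsilon_0,c,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $0<\lambda_0\le\bar\lambda$, problem (1.1)–(1.2) has exactly one positive steady state. It depends smoothly on $\lambda_0$ and satisfies*
$$
B=\frac{\lambda_0}{b(1-x_*)}\big(1+O(\lambda_0+\varepsilon^{1/5})\big),\qquad w(x)\le\frac{CB}{\sqrt\varepsilon}\,e^{-c(x-X)^2/\sqrt\varepsilon}, \tag{1.3}
$$
*where $X=x_*+O(\lambda_0+\varepsilon^{1/3})$.*

Thus the linear biomass law of [17] holds for all $\lambda_0\ll1$. On the other hand, the second DCM of [17, Section 4.5] is not a steady state of (1.1). It arises there from balancing a leading term against its first correction, and at that amplitude the omitted terms need not be small.

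To describe stability, define
$$
H(\lambda)=\frac{\sinh((1-x_*)\sqrt\lambda)}{(1-x_*)\sqrt\lambda\,\cosh\sqrt\lambda},\qquad \Pi(\lambda)=\frac\lambda{H(\lambda)} .
$$
The formal eigenvalue equation of [17] is $\Pi(\lambda)=-\Lambda$. Let $\omega_H$ be the least $\omega>0$ for which $\Pi(i\omega)$ is real and negative (see Appendix B), and put $\Lambda_H=-\Pi(i\omega_H)$.

**Theorem 1.2.** *For $\bar\lambda$ and $\varepsilon_0$ small enough, there is a threshold $\Lambda_H^\varepsilon$, tending to $\Lambda_H$ as $\varepsilon\to0$, with the following properties.*

*(a) For $0<\lambda_0<\varepsilon\Lambda_H^\varepsilon$, the steady state is locally exponentially stable in $H^1$.*

*(b) At $\lambda_0=\varepsilon\Lambda_H^\varepsilon$, a simple pair of eigenvalues $\pm i\varepsilon(\omega_H+o(1))$ crosses the imaginary axis transversally, and a branch of positive periodic solutions bifurcates.*

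*(c) For all $\varepsilon\Lambda_H^\varepsilon<\lambda_0\le\bar\lambda$, the steady state has a nonreal eigenvalue with positive real part. Once $\Lambda$ exceeds a constant independent of $\varepsilon$, there is one with real part at least $c\,\varepsilon\log^2\Lambda$.*

In the range (c), therefore, the model has no stable steady state with nonnegative concentrations.

The third result gives the direction of the bifurcation. The following quantities depend on $x_*$ alone:
$$
D=\frac{i\omega_H\Pi'(i\omega_H)}{\Pi(i\omega_H)},\qquad R=\frac{\Pi(2i\omega_H)}{\Pi(i\omega_H)},\qquad \mathcal C(x_*)=\operatorname{Im}\big[D\,(R-1)(\bar R-2)\big]. \tag{1.4}
$$

**Theorem 1.3.** *Suppose that $\mathcal C(x_*)\ne0$ and that $\varepsilon$ is sufficiently small. If $\mathcal C(x_*)>0$, the bifurcation is supercritical: the small periodic orbits exist for $\Lambda>\Lambda_H^\varepsilon$ and are orbitally asymptotically stable. If $\mathcal C(x_*)<0$, it is subcritical: they exist for $\Lambda<\Lambda_H^\varepsilon$ and are unstable. The function $\mathcal C$ is real analytic on $(0,1)$, and*
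$$
\mathcal C>0\ \text{ on }(0,\tfrac16]\cup[\tfrac12,1),\qquad \mathcal C(\tfrac14)<0. \tag{1.5}
$$
*In particular, $\mathcal C$ decides the direction for all but finitely many depths, and the direction changes at least twice.*

### 1.2. The method

We avoid eigenfunction expansions, whose terms are exponentially large here. Instead we divide the plankton density by a positive principal eigenfunction, which is the classical ground state transformation. Two probability densities appear. One is concentrated at the DCM and determines where nutrient is consumed. The other is concentrated at the surface and determines where the growth rate is felt. Diffusion of nutrient between the two provides a delayed negative feedback. This separation is already visible in the coefficients computed in [17].

For $\lambda_0$ of order one, self-shading is no longer a small perturbation. We treat it in terms of cumulative biomass, a device from the light-limited theory [11, 15], and use the translation mode of the layer as a barrier. This yields an analytic function whose zeros are eigenvalues, together with two-sided bounds on the positive real axis. The bounds force nonreal zeros, by the principle that a nonanalytic limit of logarithms requires zeros to accumulate. That principle is familiar from the work of Yang and Lee [16].

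Section 2 gives bounds for all steady states. Section 3 proves uniqueness, and instability for large $\Lambda$. Section 4 treats bounded $\Lambda$. The appendices contain the eigenfunction estimates and the analysis of $\Pi$ and $\mathcal C$.

Throughout, $h=\sqrt\varepsilon$, and $\|\cdot\|$ is the supremum norm. The positive constants $c,C$ may change from line to line. They do not depend on $\varepsilon$ or $\lambda_0$, and they remain valid when $\bar\lambda$ and $\varepsilon_0$ are decreased.

## 2. Bounds for the steady states

In this section we show that every positive steady state satisfies (1.3).

### 2.1. The principal eigenfunction and its weight

Let $Q_*=f_*-\ell$, $c_0=\frac12\min|f_*'|$ and $\bar x=(1+x_*)/2$. Fix $d_0,c_1>0$ so small that $\|Q-Q_*\|\le d_0$ implies
$$
Q<2v,\qquad Q(x_*/2)>0,\qquad Q\le-2c_1\text{ on }[\bar x,1].
$$
We call $Q\in C^1[0,1]$ *admissible* if $\|Q-Q_*\|\le d_0$, $Q'\le-c_0$, and the principal eigenvalue of $\mathcal L+Q$ is zero. No upper bound on $|Q'|$ is required.

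An admissible $Q$ has a single zero $X\in(x_*/2,\bar x)$. Let $\phi>0$ be its principal eigenfunction and let $\rho$ be proportional to $\phi^2e^{-2\sqrt v\,x/h}$, both with integral one. Set
$$
\Phi(x)=\int_0^x\phi,\qquad \xi=\frac{\phi'}\phi,\qquad \langle k\rangle=\int_0^1\rho k,
$$
$$
\mathcal Az=\frac{(\rho z')'}\rho,\qquad \mathcal Iz(x)=\int_0^x\phi z,\qquad Tk(x)=\frac1{\varepsilon\rho(x)}\int_x^1\rho k .
$$
Then $(\mathcal L+Q)(\phi z)=\varepsilon\phi\,\mathcal Az$, and $\phi z$ satisfies the no-flux conditions exactly when $z'(0)=z'(1)=0$. By the Rayleigh principle, the principal eigenvalue is an increasing convex function of the potential. Its derivative at $Q$ in the direction $k$ is $\langle k\rangle$.

**Lemma 2.1.** *For small $\varepsilon$, uniformly over admissible $Q$,*
$$
\phi(x)\le\frac Ch e^{-c(x-X)^2/h},\qquad \rho(x)\le\frac Ch e^{-cx^{3/2}/h},\qquad \frac{\rho(1)}{\rho(x)}\le Ce^{-c(1-x)/h}, \tag{2.1}
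$$
$$
T(-Q')=-\xi'+\frac{|Q(1)|}\varepsilon\,\frac{\rho(1)}{\rho},\qquad c_0\int_0^1T1\le\int_0^1T(-Q')\le\frac Ch . \tag{2.2}
$$

The proof is in Appendix A. It follows from (2.1) that
$$
\int_0^1|x-X|\,\phi+\langle x\rangle\le C\varepsilon^{1/5},\qquad \langle\phi\rangle+\langle\Phi\rangle\le Ce^{-c/h}. \tag{2.3}
$$

We also need the Green's function of $\lambda-\partial_{xx}$ with the nutrient boundary conditions. With $\mu=\sqrt\lambda$ and $\operatorname{Re}\mu\ge0$, it is
$$
G_\lambda(x,y)=\frac{\cosh(\mu\min(x,y))\,\sinh(\mu(1-\max(x,y)))}{\mu\cosh\mu}.
$$
Thus $G_\lambda(0,x_*)=(1-x_*)H(\lambda)$, and
$$
|G_\lambda|+|\partial_xG_\lambda|+|\partial_yG_\lambda|\le Ce^{-|x-y|\operatorname{Re}\mu}\qquad(\operatorname{Re}\lambda\ge-1). \tag{2.4}
$$

### 2.2. Derivation of (1.3)

Let $(w,\eta)$ be any positive steady state with $0<\lambda_0\le\bar\lambda$, and put $P(x)=p(x,\eta(x),S(x))\ge0$. A zero of $w$ would be a double zero, so $w>0$. Hence $\mathcal L+P-\ell$ has principal eigenvalue zero. Integrating the two equations gives
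$$
\int_0^1Pw=\ell B,\qquad \ell\,\eta(0)=\int_0^1(1-x)Pw,\qquad 0\le-\eta'\le B . \tag{2.5}
$$

We first bound $\eta(0)$. Since $\eta$ is concave, $\eta\ge\eta(0)(1-x)$. Therefore
$$
P\le f\,(1-(1-\nu)\eta)\le f-s(1-x),\qquad s=(1-\nu)f(1)\eta(0).
$$
Let $\theta(t)$ be the principal eigenvalue of $\mathcal L+f-\ell-t(1-x)$. It is nonincreasing, with $\theta(0)=\lambda_0$ and $\theta(s)\ge0$. For $t$ in a small fixed interval $[0,t_0]$, the potential $f-\ell-t(1-x)-\theta(t)$ is admissible. There $\theta'(t)=-\langle1-x\rangle\le-\frac12$ by (2.3). If $2\bar\lambda<t_0$, it follows that $s\le2\lambda_0$.

Next, $P\le f\le\ell-c_1$ on $[\bar x,1]$. So (2.5) yields
$$
c_1B\le\int_0^{\bar x}Pw\le\frac{\ell\,\eta(0)}{1-\bar x}\le C\lambda_0 .
$$
Conversely, $0\le\eta,S\le B$ gives $\lambda_0\le\|f-P\|\le CB$. Thus
$$
c\lambda_0\le B\le C\lambda_0 . \tag{2.6}
$$

Let $\alpha=-p_\eta$ and $\beta=-p_S$, evaluated along the steady state. Both lie in $[c,C]$, and
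$$
-P'=\gamma+\beta w,\qquad \gamma:=-p_x+\alpha\eta'=-f'+O(B)\in[c_0,C]. \tag{2.7}
$$
Hence $Q=P-\ell$ is admissible, with $\phi=w/B$. Lemma 2.1 gives the bound on $w$ in (1.3). The estimate $\|Q-Q_*\|=O(\lambda_0+\varepsilon^{1/3})$ locates $X$.

Finally, (2.3) and (2.5) give $\eta(0)=B(1-X+O(\varepsilon^{1/5}))$. Taylor expansion gives
$$
f-P=b\,\eta(0)+O\big(B(\lambda_0+\varepsilon^{1/3}+x+\Phi)\big).
$$
By convexity, $\lambda_0$ lies between the two averages of $f-P$ taken with the weights of the admissible potentials $P-\ell$ and $f-\ell-\lambda_0$. Both weights obey (2.1). So $\lambda_0=b\,\eta(0)+O(B(\lambda_0+\varepsilon^{1/5}))$, which completes the proof of (1.3).

## 3. Uniqueness and instability of the DCM

We now linearize around an arbitrary positive steady state, using the notation of Section 2.1 for $Q=P-\ell$. Eigenvalues are written as $\varepsilon\lambda$. Put
$$
\delta=h+\varepsilon/B,\qquad \Omega=\{\lambda:\ \operatorname{Re}\lambda\ge0,\ \delta|\lambda|\le c_2\},
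$$
where $c_2\in(0,1]$ is a small constant. Both conclusions of this section rest on the following result.

**Proposition 3.1.** *There is a function $\mathcal E$ on $\Omega$, holomorphic in the interior and satisfying $|\mathcal E|\le C$, such that $\varepsilon\lambda$ is an eigenvalue if and only if $\mathcal E(\lambda)=0$. For real $\lambda=\mu^2\in\Omega$,*
$$
\mathcal E(\lambda)\ge\frac{\varepsilon\lambda}B+c\iint\rho(x)\,G_\lambda(x,y)\,\phi(y)\,dy\,dx>0, \tag{3.1}
$$
$$
\mathcal E(\lambda)\le C\Big(\delta\lambda+e^{-c/h}+\iint\rho(x)\,e^{-\mu|x-y|}\phi(y)\,dy\,dx\Big). \tag{3.2}
$$

### 3.1. The eigenvalue equation

Write the perturbation as $(\phi z,u)$. The eigenvalue problem is
$$
\varepsilon\mathcal Az=BV,\qquad V:=\frac{\varepsilon\lambda}Bz+\alpha u+\beta\,\mathcal Iz, \tag{3.3}
$$
$$
\ell(\lambda u-u'')=P\phi z-w(\alpha u+\beta\,\mathcal Iz), \tag{3.4}
$$
with $z'(0)=z'(1)=u'(0)=u(1)=0$. Equation (3.3) together with $z'(1)=0$ is equivalent to $z'=-B\,TV$. The condition $z'(0)=0$ then becomes $\langle V\rangle=0$. We set this last condition aside and prescribe $m=\int_0^1\phi z$ instead.

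For any $z\in C^1$, integration by parts gives
$$
z(x)=m+\int_0^x\Phi z'-\int_x^1(1-\Phi)z',\qquad \mathcal Iz(x)=m\Phi(x)-\int_0^1\Gamma(x,y)z'(y)\,dy, \tag{3.5}
$$
where $\Gamma(x,y)=\Phi(\min(x,y))\,(1-\Phi(\max(x,y)))\ge0$. In our case, therefore,
$$
\mathcal Iz=m\Phi+KV,\qquad KV:=B\int_0^1\Gamma(\cdot,y)\,TV(y)\,dy .
$$
The operator $K$ is positive on $C[0,1]$. The definition of $V$ now reads
$$
(I-\beta K)V=F,\qquad F=\frac{\varepsilon\lambda}Bz+\alpha u+m\beta\Phi . \tag{3.6}
$$

**Inversion of the shading term.** Applying (3.5) to $\xi$ gives
$$
-\int_0^1\Gamma(\cdot,y)\,\xi'(y)\,dy=\phi-\phi(0)(1-\Phi)-\phi(1)\Phi\le\phi .
$$
Also $\Gamma(x,y)\le\Phi(x)(1-\Phi(y))$, and $\int_0^1(1-\Phi)\rho(1)/\rho\le Ce^{-c/h}$ by (2.1). Hence (2.2) yields
$$
K(-P')\le B\,(\phi+Ce^{-c/h}\Phi).
$$
By (2.7), it follows that $\beta K(-P')\le-P'-c_0/2$ for small $\varepsilon$. Thus $\beta K$ is a strict contraction in the norm $\|V/P'\|$. Its Neumann series shows that $(I-\beta K)^{-1}$ is positive and that $(I-\beta K)^{-1}1\le-2P'/c_0$.

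Given $m\in\mathbb C$ and $F\in C[0,1]$, define $V=(I-\beta K)^{-1}F$ and $\sigma=KV$. Define $z$ by $z'=-B\,TV$ and $\int_0^1\phi z=m$. Since $|V|\le C\|F\|\,|P'|$, we obtain
$$
|\sigma|\le CB\|F\|\,(\phi+e^{-c/h}\Phi),\qquad \|z'\|_{L^1}\le\frac{CB}h\|F\| . \tag{3.7}
$$

**The nutrient equation.** We have $\phi z=m\phi+\sigma'$ and $w\Phi=S\phi$. By (2.7), the right side of (3.4) equals
$$
\phi\,\big(m(P-\beta S)-B\alpha u\big)+\gamma\sigma+(P\sigma)' .
$$
Since $\sigma(0)=\sigma(1)=0$, equation (3.4) becomes
$$
\ell u=\int_0^1G_\lambda\,\big[\phi\,(m(P-\beta S)-B\alpha u)+\gamma\sigma\big]\,dy-\int_0^1\partial_yG_\lambda\,P\sigma\,dy . \tag{3.8}
$$
For small $B$ this determines $u$ uniquely. By (2.4) and (3.7), $\|u\|\le C(|m|+B\|F\|)$.

**Definition of $\mathcal E$.** The second equation in (3.6) is now an affine fixed point problem for $F$. For $\lambda\in\Omega$, its constant term has norm at most $C|m|$. Its linear part has norm at most $C(B+h|\lambda|)$, which is below $\frac12$ when $\bar\lambda$ and $c_2$ are small. So it has a unique solution, holomorphic in $\lambda$, with $\|F\|\le C|m|$.

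If $m=0$, then $z=u=0$. Every eigenfunction can therefore be normalized by $m=1$. With this choice we define
$$
\mathcal E(\lambda)=\langle V\rangle=\langle F\rangle+\langle\beta\sigma\rangle .
$$
Its zeros correspond exactly to the eigenvalues. The last term is $O(e^{-c/h})$ by (2.3) and (3.7), so $|\mathcal E|\le C$.

### 3.2. Derivation of (3.1) and (3.2)

Let $\lambda\in\Omega$ be real and $m=1$. Iterate the fixed point map starting from $F=0$. All iterates are bounded by $C$.

Suppose an iterate satisfies $F\ge0$. Then $V\ge0$, $\sigma\ge0$ and $z'\le0$, so (3.5) and (3.7) give
$$
z\ge1-CBh^{-1}\Phi .
$$
In (3.8) we have $G_\lambda\ge0$ and $P-\beta S-B\alpha u\ge c$. Moreover, $\partial_yG_\lambda\le0$ for $y>x$. Hence
$$
u(x)\ge c\int_0^1G_\lambda\phi\,dy-C\int_0^x\sigma\ \ge\ c\int_0^1G_\lambda\phi\,dy-CB\,\Phi(x).
$$
The next iterate is therefore at least
$$
\frac{\varepsilon\lambda}B+c\int_0^1G_\lambda\phi\,dy+(\beta-CB-Ch\lambda)\,\Phi .
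$$
The last term is nonnegative for small $\bar\lambda$ and $c_2$. By induction, this lower bound holds for all later iterates, and hence for the fixed point. Since $V\ge F$, this proves (3.1).

For the upper bound, (3.7) gives $\varepsilon\lambda\|z\|/B\le C\delta\lambda$. Equations (2.4), (3.7) and (3.8) give
$$
|u(x)|\le C\int_0^1e^{-\mu|x-y|}\phi(y)\,dy+Ce^{-c/h}.
$$
Averaging $F$ and using (2.3) proves (3.2). This completes the proof of Proposition 3.1. ∎

### 3.3. Uniqueness

Fix $\varepsilon$. By (3.1), $\mathcal E(0)>0$, so the linearization at every positive steady state is injective. It is Fredholm of index zero, hence invertible. Each positive steady state thus continues locally, uniquely and smoothly in $\lambda_0$. The continuation is positive because $w>0$ and $\eta\le B<1$.

By (1.3) and the equations, the positive steady states over a compact subinterval of $(0,\bar\lambda]$ form a compact subset of $C^2\times C^2$. Their number is therefore finite and locally constant in $\lambda_0$, hence constant on $(0,\bar\lambda]$.

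As $\lambda_0\downarrow0$, they all tend to the trivial state. There the simple eigenvalue $\lambda_0$ crosses zero transversally. By the Crandall–Rabinowitz theorem [2], the nearby nontrivial solutions form one smooth curve, which we may parametrize by $\int_0^1w$. Its positive members are those with $\int_0^1 w>0$. By (2.6), $\lambda_0$ has positive derivative along this curve at the origin. So the number of positive steady states is one. Together with Section 2.2, this proves Theorem 1.1. ∎

### 3.4. Instability for large $\Lambda$

Let $L=\log(1/\delta)$, and consider the rectangle
$$
\mathcal Z=\{\zeta:\ \tfrac14<\operatorname{Re}\zeta<36/x_*^2,\ \ |\operatorname{Im}\zeta|<1\}.
$$
By (2.6) and $\Lambda\le1/\varepsilon$, we have $c\Lambda^{-1}\le\delta\le C\Lambda^{-1/2}$ for $\Lambda\ge1$. So for large $\Lambda$ the number $L$ is comparable to $\log\Lambda$, and $L^2\mathcal Z\subset\Omega$.

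**Proposition 3.2.** *There is $\bar\Lambda$ such that, for all small $\varepsilon$ and all $\varepsilon\bar\Lambda\le\lambda_0\le\bar\lambda$, the function $\mathcal E$ has a zero in $L^2\mathcal Z$.*

*Proof.* Otherwise there is a sequence with $\varepsilon\to0$ and $\Lambda\to\infty$ along which $\mathcal E$ has no such zero. We may assume that $X\to X_\infty\in[x_*/2,\bar x]$. With $C$ the bound on $|\mathcal E|$, the functions
$$
U(\zeta)=\frac1L\log\frac C{|\mathcal E(L^2\zeta)|}
$$
are nonnegative and harmonic on $\mathcal Z$.

Let $\zeta\in\mathcal Z$ be real. Since $h^2\le\varepsilon/B\le1$, we have $\varepsilon/B\ge\delta^2/4$. The first term of (3.1) then gives
$$
\limsup U(\zeta)\le2 . \tag{3.9}
$$

By (2.1), the masses of $\rho$ and $\phi$ outside any fixed neighborhoods of $0$ and $X_\infty$, respectively, are exponentially small in $1/h$. As $\delta\ge h$, they are smaller than every power of $\delta$. For $x$ near $0$, $y$ near $X_\infty$ and $\mu\ge1$, we also have $G_\lambda\ge c\mu^{-1}e^{-\mu(y-x)}$. Hence, at $\mu=L\sqrt\zeta$, both double integrals in (3.1) and (3.2) equal
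$$
\exp\big(-(X_\infty\sqrt\zeta+o(1))L\big).
$$
For $\zeta<1$, this dominates the other terms in (3.2), whose sum is $e^{-(1+o(1))L}$. Thus
$$
U(\zeta)\to X_\infty\sqrt\zeta\qquad(\tfrac14<\zeta<1). \tag{3.10}
$$

By Harnack's inequality, a subsequence of the $U$ converges locally uniformly to a harmonic function on $\mathcal Z$. The limit is real analytic, so by (3.10) it equals $X_\infty\sqrt\zeta$ on the whole real segment of $\mathcal Z$. Near the right end of that segment this exceeds $2$, contradicting (3.9). ∎

By (3.1), the zero is not real. This proves Theorem 1.2(c) for $\Lambda\ge\bar\Lambda$, including the bound on the growth rate.

## 4. The Hopf bifurcation

It remains to treat $0<\Lambda\le\bar\Lambda$, where we may take $\bar\Lambda>\Lambda_H+1$. We show that the spectrum and the cubic normal form are both determined, as $\varepsilon\to0$, by
$$
\Delta(\lambda)=\lambda+\Lambda H(\lambda).
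$$
In this section constants may depend on $\bar\Lambda$, and all error terms are uniform in $\Lambda$.

### 4.1. The rescaled system and its resolvent

Let $f_c$ denote $f$ at the value of $\nu$ where $\lambda_0=0$. From now on $\phi$, $\rho$, $\mathcal A$, $\mathcal I$ and $T$ belong to the admissible potential $f_c-\ell$, so they do not depend on $\Lambda$. Set $w=\varepsilon\phi q$, $\eta=\varepsilon\psi$ and $t=\varepsilon\tau$. Then (1.1) becomes, exactly,
$$
q_t=\mathcal Aq+N_1,\qquad \psi_t=\psi_{xx}+\phi N_2,\qquad N_1=\frac{p-f_c}\varepsilon\,q,\qquad N_2=\frac p\ell\,q, \tag{4.1}
$$
with $p=p(x,\varepsilon\psi,\varepsilon\mathcal Iq)$.

We estimate in the Banach algebra $Y=W^{1,1}(0,1)$, with norm $\|z\|_Y=\|z\|+\|z'\|_{L^1}$. The operator $\mathcal I$ is uniformly bounded on $Y$. By (2.3), $\partial_\Lambda\nu=\varepsilon(1+j_H+o(1))$.

At the steady state, $\mathcal V=(P-f_c)/\varepsilon$ is bounded in $Y$ by (2.6) and (2.7). Also $q'=\varepsilon T(\mathcal Vq)$ and $\langle\mathcal Vq\rangle=0$. Hence (2.2) and (1.3) give
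$$
\|q-M\|_Y\le ChM,\qquad \langle\mathcal V\rangle=O(h),\qquad M:=\frac B\varepsilon=\frac{\Lambda\,(1+o(1))}{b(1-x_*)} . \tag{4.2}
$$

Let primes on $N=(N_1,N_2)$ denote Fréchet derivatives at the steady state. As multilinear maps on $Y^2$,
$$
\begin{aligned}
N_1'[z,u]&=\mathcal Vz-q(\alpha u+\beta\mathcal Iz),\qquad N_2'[z,u]=\ell^{-1}Pz+O(\varepsilon),\\
N_1''[(z_1,u_1),(z_2,u_2)]&=-z_1(\alpha u_2+\beta\mathcal Iz_2)-z_2(\alpha u_1+\beta\mathcal Iz_1)+O(\varepsilon),
\end{aligned} \tag{4.3}
$$
while $N_2''$ and $N'''$ are $O(\varepsilon)$. Here $\alpha$ and $\beta$ are bounded in $Y$, and $\alpha=(1-\nu)f+O(\varepsilon)$. Let $\mathbb L$ be the linearization of (4.1).

**Lemma 4.1.** *In $\operatorname{Re}\lambda>-1$, the eigenvalues of $\mathbb L$ are, with algebraic multiplicity, the zeros of a holomorphic function $\Delta_\varepsilon=\Delta+o(1)$. If $(\lambda-\mathbb L)(z,u)=(k_1,\phi k_2)$ and $m=\langle z\rangle$, then*
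$$
\Delta_\varepsilon(\lambda)\,m=\langle k_1\rangle+o(1)\|k_1\|_Y+O(\|k_2\|_Y), \tag{4.4}
$$
$$
\|z-m\|_Y+\|u-mG_\lambda(\cdot,x_*)\|\le o(1)\,(|m|+\|k_1\|_Y)+C\|k_2\|_Y, \tag{4.5}
$$
*and $\|u\|_Y\le C(|m|+\|k_1\|_Y+\|k_2\|_Y)$. All estimates are uniform in this half-plane.*

*Proof.* First suppose that $(\lambda-\mathcal A)z=k$ with Neumann conditions and $\langle z\rangle=\langle k\rangle=0$. The function $\chi=\rho z'$ vanishes at both ends and satisfies
$$
\lambda\chi/\rho-(\chi'/\rho)'=k'.
$$
Kato's inequality gives $-(|\chi|'/\rho)'\le|k'|+|z'|$ in the sense of distributions. The Dirichlet Green's function of $-\partial_x\rho^{-1}\partial_x$ is
$$
\Big(\int_0^{\min(x,y)}\rho\Big)\Big(\int_{\max(x,y)}^1\rho\Big)\le\int_x^1\rho .
$$
Hence $|z'|\le\varepsilon\,(T1)\,(\|k'\|_{L^1}+\|z'\|_{L^1})$. Integrating and using (2.2), we find
$$
\|z\|_Y\le2\|z'\|_{L^1}\le Ch\|k\|_Y . \tag{4.6}
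$$
By the Fredholm alternative, $\lambda-\mathcal A$ is invertible on functions of mean zero.

Now write $k^\perp=k-\langle k\rangle$. The resolvent equation splits into
$$
(\lambda-\mathcal A)z^\perp=(k_1+N_1'[z,u])^\perp,\qquad u=\int_0^1G_\lambda\,\phi\,(k_2+N_2'[z,u])\,dy,
$$
$$
\lambda m=\langle k_1+N_1'[z,u]\rangle .
$$
By (4.6) and (2.4), the first two equations give
$$
\|z^\perp\|_Y\le Ch\,(\|k_1\|_Y+\|z\|_Y+\|u\|_Y),\qquad \|u\|_Y\le C\,(\|k_2\|_Y+\|z\|_Y+\varepsilon\|u\|_Y).
$$
For given $m,k_1,k_2$, they define a contraction in the norm $\|z^\perp\|_Y+\sqrt h\,\|u\|_Y$. So they have a unique solution, holomorphic in $\lambda$. By (2.3), (2.4) and $f_*(x_*)=\ell$,
$$
\ell^{-1}\int_0^1G_\lambda\,\phi P\,dy=G_\lambda(\cdot,x_*)+o(1),
$$
which gives (4.5).

Insert this solution into the third equation. The terms $\langle\mathcal Vz\rangle$ and $\langle q\beta\mathcal Iz\rangle$ contribute only errors, by (4.2) and (2.3). Up to errors of the size allowed in (4.5),
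$$
\langle q\alpha u\rangle=Mb\,G_\lambda(0,x_*)\,m=\Lambda H(\lambda)\,m .
$$
This gives (4.4), with $\Delta_\varepsilon$ the coefficient of $m$. That coefficient is the Schur complement of an invertible block of $\lambda-\mathbb L$, so the orders of its zeros are the algebraic multiplicities. ∎

### 4.2. The stability threshold

By Appendix B, the zeros of $\Delta$ in $\operatorname{Re}\lambda\ge0$ are as follows. There are none for $0<\Lambda<\Lambda_H$. At $\Lambda=\Lambda_H$ there is only the simple pair $\pm i\omega_H$, which crosses to the right with nonzero speed. For $\Lambda>\Lambda_H$ there is a nonreal pair with positive real part.

Since $H$ is bounded, the zeros of $\Delta_\varepsilon$ stay in a bounded set. By Rouché's theorem, the first and third statements carry over to $\Delta_\varepsilon$ on compact sets of $\Lambda$ that avoid $0$ and $\Lambda_H$.

For $\Lambda$ below a small fixed constant, $|\Delta_\varepsilon-\lambda|<\frac12$. So $\mathbb L$ has exactly one eigenvalue in $\operatorname{Re}\lambda>-1$. It is real and continuous in $\Lambda$, and it is never zero, by Section 3.3. It is negative near $\Lambda=0$ by exchange of stability at the transcritical bifurcation [3]. It is therefore negative throughout this range.

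For $\Lambda$ in a small fixed neighborhood of $\Lambda_H$, there is a simple eigenvalue $\lambda_\varepsilon(\Lambda)$ near $i\omega_H$. Apart from it and its conjugate, the spectrum lies in the open left half-plane. Normalize its eigenvector $e=(z,u)$ by $\langle z\rangle=M$. Write the spectral projection of $(k_1,\phi k_2)$ as $\pi(k)\,e$. Taking the residue in (4.4) gives, for $k_1$ bounded and $k_2=o(1)$ in $Y$,
$$
\pi(k)=\frac{\langle k_1\rangle}{M\Delta'(\lambda_\varepsilon)}+o(1). \tag{4.7}
$$

Say that a bounded family $(z,u)$ in $Y^2$ has *type* $(m,\lambda)$ if the left side of (4.5) tends to zero. Thus $e$ has type $(M,\lambda_\varepsilon)$. For families $e_1,e_2$ of types $(m_1,\lambda_1)$ and $(m_2,\lambda_2)$, formulas (4.3) and (2.3) give
$$
\langle N_1''[e_1,e_2]\rangle=-\frac\Lambda M\,m_1m_2\,\big(H(\lambda_1)+H(\lambda_2)\big)+o(1). \tag{4.8}
$$

We can now compute the crossing speed. The partial derivatives in $\Lambda$ satisfy
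$$
\langle\partial_\Lambda N_1\rangle=M+o(1),\qquad \langle\partial_\Lambda N_1'[e]\rangle=M+o(1).
$$
The functions inside the averages are bounded in $Y$, and the corresponding derivatives of $N_2$ are $O(\varepsilon)$. By Lemma 4.1 at $\lambda=0$, the derivative $e_\Lambda$ of the steady state has type $(M/\Lambda,0)$. Hence
$$
\frac{d\lambda_\varepsilon}{d\Lambda}=\pi\big(\partial_\Lambda N'[e]+N''[e_\Lambda,e]\big)=-\frac{H(\lambda_\varepsilon)}{\Delta'(\lambda_\varepsilon)}+o(1).
$$
The leading term is the velocity of the corresponding zero of $\Delta$, and it has positive real part near $\Lambda_H$. So $\operatorname{Re}\lambda_\varepsilon$ has exactly one zero $\Lambda_H^\varepsilon$ in this neighborhood. That zero is simple, and $\Lambda_H^\varepsilon\to\Lambda_H$.

For fixed $\varepsilon$, (4.1) is a semilinear parabolic system whose nonlinearity is smooth on $H^1$ near the steady state. The principle of linearized stability and the Hopf bifurcation theorem [8, 9] therefore apply. Together with Proposition 3.2, this proves Theorem 1.2. ∎

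### 4.3. An asymptotic formula for the cubic coefficient

At $\Lambda=\Lambda_H^\varepsilon$, the normal form on the center manifold is $\dot A=\lambda_\varepsilon A+a_3A|A|^2+\cdots$. The bifurcation is supercritical, with stable orbits, if $\operatorname{Re}a_3<0$. It is subcritical, with unstable orbits, if $\operatorname{Re}a_3>0$. The standard formula [8, 12] is
$$
a_3=\tfrac12\,\pi\big(N'''[e,e,\bar e]+2N''[e,e_{11}]+N''[\bar e,e_{20}]\big).
$$
Here $e_{11}$ solves the resolvent equation of Lemma 4.1 with $\lambda=0$ and $k=N''[e,\bar e]$. Likewise $e_{20}$ solves it with $\lambda=2\lambda_\varepsilon$ and $k=N''[e,e]$.

Write $\omega=\omega_H$. Since $\Lambda_HH(\pm i\omega)=\mp i\omega$, formulas (4.4) and (4.8) show that $e_{11}$ has type $(0,0)$ and that $e_{20}$ has type $(2i\omega M/\Delta(2i\omega),\,2i\omega)$. Using (4.7) and (4.8) once more, we obtain
$$
\lim_{\varepsilon\to0}a_3=-\frac{i\omega}{\Delta'(i\omega)}\cdot\frac{i\omega+\Lambda_HH(2i\omega)}{2i\omega+\Lambda_HH(2i\omega)} .
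$$
From $\Delta=H\cdot(\Pi+\Lambda)$ and (1.4), we have $\Delta'(i\omega)=D$ and $\Lambda_HH(2i\omega)=-2i\omega/R$. Appendix B shows that $D\ne0$ and $|R|>1$. Therefore
$$
\lim_{\varepsilon\to0}a_3=-\frac{i\omega}{2D}\,\frac{R-2}{R-1},\qquad \lim_{\varepsilon\to0}\operatorname{Re}a_3=-\frac{\omega\,\mathcal C(x_*)}{2\,|D(R-1)|^2}.
$$
The analyticity of $\mathcal C$ and the signs (1.5) are established in Appendices B and C. This proves Theorem 1.3. ∎

*Remark 4.1.* For the pure delay $H(\lambda)=e^{-\lambda}$, definition (1.4) gives $D=1+i\pi/2$, $R=2i$ and $\mathcal C=3\pi-2$. This is the well-known factor in the supercritical bifurcation of Wright's equation [1]. The delay created by nutrient diffusion can give either sign.

## 5. Discussion

The steady DCM is unique on a parameter interval of fixed length, but it is stable only on an initial part of length $O(\varepsilon)$. In particular, for any fixed nutrient supply slightly above the limiting threshold $\nu_*$, sufficiently weak mixing at fixed $v$ leaves the model without a stable steady state. This gives a rigorous counterpart, in the scaling of [18], to the destabilization by reduced mixing observed in [10].

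The way in which oscillations begin depends on the depth of the layer. For $x_*\le\frac16$ and $x_*\ge\frac12$, a small stable oscillation takes over from the steady state. Near $x_*=\frac14$, the bifurcation produces no small stable cycle. At such depths it cannot directly start the period-doubling scenario proposed in [17].

Several questions remain. The constants $\bar\lambda$ and $\varepsilon_0$ are not explicit, and we construct periodic orbits only near the Hopf point. We have shown that $\mathcal C$ changes sign in $(\frac16,\frac14)$ and in $(\frac14,\frac12)$, but not that it does so exactly once in each. If these points are nondegenerate, they are generalized Hopf points [7, 12], near which a stable oscillation coexists with the stable DCM. Checking this requires the quintic term of the normal form.

## Appendix A. Estimates for $\phi$ and $\rho$

We prove Lemma 2.1. Put $g=\sqrt v-h\xi$. Then
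$$
hg'=g^2-v+Q,\qquad g(0)=g(1)=-\sqrt v,\qquad h\frac{\phi'}\phi=\sqrt v-g,\qquad h\frac{\rho'}\rho=-2g . \tag{A.1}
$$
At an interior extremum of $g$ we have $g^2=v-Q$, so $|g|\le C$. Thus $\phi$ and $\rho$ have logarithmic derivatives $O(1/h)$. As they have integral one, both are at most $C/h$.

**Lower bounds for $g$.** On $[\bar x,1]$ we have $hg'\le-c_1$ wherever $g^2\le v+c_1$. Moving left from $x=1$, the function $g$ therefore reaches $\sqrt{v+c_1}$ at some $x_1\ge1-Ch$.

Let $a<x_1$ with $Q(a)<v$, and put $k=(v+\min(-Q(a),c_1))^{1/2}$. Then $g(x_1)\ge k$, and $g'<0$ at every point of $(a,x_1]$ where $g=k$. Hence $g(a)\ge k$.

Since $g(0)<0$, it follows that $Q(0)\ge v$. Let $x_0$ be the point where $Q=v$. Using $Q'\le-c_0$, we get
$$
g\ge c\sqrt{x-x_0}\ \text{ on }[x_0,x_1],\qquad g\ge\sqrt v+c(x-X)\ \text{ on }[X,x_1]. \tag{A.2}
$$

If $x_0>0$, then $hg'\ge g^2+k^2$ on $[0,x_0/2]$, now with $k^2=c_0x_0/2$. So $\arctan(g/k)$ increases there at rate at least $k/h$. This forces $kx_0/(2h)\le\pi$, that is, $x_0\le Ch^{2/3}$.

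**Upper bound for $g$.** Let $x<X$, $a=(x+X)/2$ and $k=(v-Q(a)/2)^{1/2}$. On $[x,a]$ we have $hg'\ge Q(a)/2\ge c_0(X-x)/4$ wherever $g\ge k$. If $g(x)\ge k$, then $g(a)-g(x)\ge c_0(X-x)^2/(8h)$, which requires $X-x\le C\sqrt h$. Therefore
$$
g(x)\le\sqrt v-c(X-x)\qquad\text{for }x<X-C\sqrt h . \tag{A.3}
$$

**Conclusion.** Integrating the last two equations of (A.1) with (A.2) and (A.3) gives the first two bounds in (2.1). The interval $[x_1,1]$ contributes only a bounded factor. From (A.2) and $x_0\le Ch^{2/3}$ we also have $\int_x^1g\ge c(1-x)-Ch$, which gives the third bound.

Differentiating the first equation of (A.1) gives $\varepsilon(\rho\xi')'=-\rho Q'$. Also $\xi'(1)=|Q(1)|/\varepsilon$. Integration over $[x,1]$ yields the identity in (2.2). Finally $\xi(0)=\xi(1)$, so
$$
\int_0^1T(-Q')=\frac{|Q(1)|}\varepsilon\int_0^1\frac{\rho(1)}{\rho}\le\frac Ch .
$$
The remaining inequality follows from $-Q'\ge c_0$. ∎

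## Appendix B. The function $\Pi$ on the imaginary axis

Put $\lambda=i\omega=is^2/2$ with $s>0$, so that $\mu=(1+i)s/2$. Let $\tilde s=(1-x_*)s$. The product formulas for $\cosh$ and $\sinh$ give
$$
\Pi(i\omega)=i\omega\prod_{n\ge1}\frac{1+ia_n}{1+it_n},\qquad a_n=\frac{s^2}{2(n-\frac12)^2\pi^2}>t_n=\frac{\tilde s^2}{2n^2\pi^2}. \tag{B.1}
$$
Hence $|\Pi(i\omega)|$ is strictly increasing. The continuous argument of $\Pi(i\omega)$ is $\Theta(s)=\frac\pi2+A_1(s)-A_2(\tilde s)>\frac\pi2$, where
$$
A_1(s)=\sum\arctan a_n=\frac s2+\arg\big(1+e^{-(1+i)s}\big),
$$
$$
A_2(\tilde s)=\sum\arctan t_n=\frac{\tilde s}2-\frac\pi4+\arg\big(1-e^{-(1+i)\tilde s}\big).
$$
Both functions are increasing, with $A_1(\pi)=\pi/2$ and $A_2(\pi)=\pi/4$. Also $\Theta(0+)=\pi/2$ and $\Theta\to\infty$.

We claim that $\Theta'>0$ wherever $\Theta\ge\pi$. At such a point $A_1\ge\pi/2$, so $s\ge\pi$. For $t\ge\pi$,
$$
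\big|\log(1\pm e^{-(1+i)t})\big|+t\,\Big|\frac d{dt}\log(1\pm e^{-(1+i)t})\Big|\le\frac{1+\sqrt2\,t}{e^t-1}<\frac14 .
$$
Thus $sA_1'\ge A_1-\frac14$, and $\tilde sA_2'\le A_2+\frac\pi4+\frac14$ if $\tilde s\ge\pi$. The latter bound also holds for $\tilde s\le\pi$, where the series gives $\tilde sA_2'\le2A_2\le A_2+\frac\pi4$. Consequently
$$
s\Theta'\ge A_1-A_2-\tfrac\pi4-\tfrac12\ge\tfrac\pi4-\tfrac12>0 .
$$
So $\Theta=\pi$ has a unique solution $s_H$, and $\omega_H=s_H^2/2$. By the implicit function theorem, $s_H$ and $\mathcal C$ are real analytic in $x_*$.

Now consider $\Delta=\lambda+\Lambda H$. It is positive on $[0,\infty)$, and its zeros in $\operatorname{Re}\lambda\ge-1$ satisfy $|\lambda|\le C\Lambda$. For small $\Lambda$ there is exactly one such zero, and it is real and negative.

A zero $i\omega$ with $\omega>0$ requires $\Pi(i\omega)=-\Lambda$, and hence $\Theta\ge\pi$. Since $|\Pi(i\omega)|$ is increasing, this first happens at $\Lambda=\Lambda_H$, and then only for $\omega=\omega_H$. At every such zero, $\Delta'=i\omega\Pi'/\Pi$ has imaginary part $s\Theta'/2>0$. The zero is therefore simple, and its velocity
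$$
\frac{d\lambda}{d\Lambda}=-\frac H{\Delta'}=\frac{i\omega}{\Lambda\Delta'}
$$
has positive real part. All crossings are thus from left to right, which gives the description used in Section 4.2.

## Appendix C. The sign of $\mathcal C$

We prove (1.5). Let
$$
E(s)=\log\big(1+e^{-(1+i)s}\big)-\log\big(1-e^{-(1+i)\tilde s}\big),
$$
so that $\Pi=(1-x_*)\mu^3e^{x_*\mu+E}$. At $s=s_H$,
$$
\frac{x_*s}2+\operatorname{Im}E(s)=\frac\pi4,\qquad D=\frac32+\frac{1+i}4\,x_*s+\frac s2E'(s), \tag{C.1}
$$
$$
R=2^{3/2}\exp\Big(\frac{(\sqrt2-1)(1+i)}2\,x_*s+E(\sqrt2s)-E(s)\Big). \tag{C.2}
$$
In the first two cases below, $|D|\le1.95$, $|R-1|\le3$ and $|R-2|\le2.13$. In this convex region, changing each of $D$ and $R$ by at most $\vartheta$ changes $\operatorname{Im}[D(R-1)(\bar R-2)]$ by at most $17\vartheta$.

### C.1. The case $x_*\le1/6$

For $s\ge9.4$ we have $\tilde s\ge7.83$, and hence
$$
|E(s)|\le4.9\cdot10^{-4},\qquad |E(\sqrt2s)|\le2\cdot10^{-5},\qquad |sE'(s)|\le5.6\cdot10^{-3}.
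$$
Since $9.4/12+4.9\cdot10^{-4}<\pi/4$, we have $s_H>9.4$. By (C.1) and (C.2), $D$ and $R$ are then within $0.0032$ of
$$
D_0=\tfrac32+(1+i)\tfrac\pi8\approx1.89270+0.39270i,
$$
$$
R_0=2^{3/2}e^{(\sqrt2-1)(1+i)\pi/4}\approx3.71050+1.25158i .
$$
These values give $\operatorname{Im}[D_0(R_0-1)(\bar R_0-2)]>0.066$. Therefore $\mathcal C>0.066-17\cdot0.0032>0$.

### C.2. The case $x_*=1/4$

At $s=6.206$, with errors below $2\cdot10^{-5}$,
$$
e^{-(1+i)s}=0.00201+0.00016i,\qquad e^{-(1+i)\tilde s}=-0.00055+0.00950i,
$$
$$
E(s)=0.00141+0.00965i,\qquad E(\sqrt2s)=0.00120-0.00050i,\qquad sE'(s)=0.03567-0.05461i .
$$
The first equation of (C.1) holds at this point up to $10^{-4}$. On $[6.2,6.21]$ we have
$$
|E'(s)|\le0.014,\qquad |E''(s)|\le0.016,\qquad |E'(\sqrt2s)|\le0.002 .
$$
So $\Theta'\ge0.11$ there, and $|s_H-6.206|<10^{-3}$. On the same interval, the expressions for $D$ and $R$ in (C.1) and (C.2) have $s$-derivatives of modulus below $0.4$. It follows that
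$$
|D-(1.906+0.361i)|<0.002,\qquad |R-(3.712+1.194i)|<0.002 .
$$
At these centers, $\operatorname{Im}[D(R-1)(\bar R-2)]<-0.084$. Therefore $\mathcal C(\frac14)<-0.084+0.034<0$.

### C.3. The case $x_*\ge1/2$

At $s=3.7$, to four decimals,
$$
A_1=1.8634,\qquad \sum\frac{ia_n}{1+ia_n}=\frac\mu2\tanh\mu=0.9896+0.9390i .
$$
At that point $A_2\le\sum t_n=\tilde s^2/12<0.286$, so $\Theta(3.7)>\pi$. Hence $\pi\le s_H<3.7$, and $\tilde s\le1.85$ at $s=s_H$.

We use (B.1), the relation $A_2=A_1-\pi/2$ at $s_H$, and the monotonicity in $a_n$ of each summand below. They give
$$
1<\operatorname{Re}D\le1+\sum\frac{a_n^2}{1+a_n^2}<1.99,
$$
$$
\operatorname{Im}D\ge\sum\frac{a_n}{1+a_n^2}-A_2=\frac\pi2+\sum\Big(\frac{a_n}{1+a_n^2}-\arctan a_n\Big)>0.646 .
$$
Using $s_H\ge\pi$ and $\sum t_n^2=\tilde s^4/360$, we also obtain
$$
|R|^2=4\prod\frac{1+4a_n^2}{1+a_n^2}\prod\frac{1+t_n^2}{1+4t_n^2}\ge4\,\frac{\cosh(\sqrt2\pi)+\cos(\sqrt2\pi)}{\cosh\pi-1}\;e^{-1.85^4/120}>3.8^2 .
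$$
Expanding (1.4) gives $\mathcal C=(|R|^2+2-3\operatorname{Re}R)\operatorname{Im}D-\operatorname{Re}D\operatorname{Im}R$. By the Cauchy–Schwarz inequality,
$$
\frac{\mathcal C}{|R|\operatorname{Im}D}\ge|R|+\frac2{|R|}-\sqrt{9+\Big(\frac{\operatorname{Re}D}{\operatorname{Im}D}\Big)^2}>4.32-4.31>0 .
$$
This completes the proof of (1.5). ∎
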